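\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\vcomp}{C_{c}(V)}
\newcommand{\lw}{\ell^{2}_{\mu}(V)}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}

\title[Self-adjointness of discrete magnetic Schr\"odinger operators]
{A short proof of essential self-adjointness for discrete magnetic
Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the three self-adjointness theorems of Milatovic and
Truc for magnetic Schr\"odinger operators on locally finite graphs. The
cut-off function is the distance to the complement of a finite set. With this
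choice, the criterion $W\geq 1/(2D^2)-C$, where $D$ is the distance to the
Cauchy boundary, follows from one inequality and one monotone limit. The
argument needs no regularity of the boundary, which earlier proofs use
explicitly or implicitly.
\end{abstract}

\maketitle

\section{Introduction and the main results}

\subsection{The setting}
We use the framework of Milatovic and Truc~\cite{MT}. The data are a countably
infinite set $V$, a weight $\mu\colon V\to(0,\infty)$, and a symmetric function
$b\colon V\times V\to[0,\infty)$ vanishing on the diagonal. We write $x\sim y$
when $b(x,y)>0$, and $E$ is the set of the resulting unoriented edges.
Throughout, the graph $(V,b,\mu)$ is connected and \emph{locally finite}: each
vertex has finitely many neighbors.

\subsection{Intrinsic metric}
Let $\sigma\colon V\times V\to[0,\infty)$ be symmetric and positive exactly on
pairs of neighbors. A path $x_0\sim x_1\sim\dots\sim x_k$ has length
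$\sum_{j<k}\sigma(x_j,x_{j+1})$, and the \emph{path metric} $d=d_\sigma$ is the
infimum of the lengths of the paths between two vertices. It is
\emph{intrinsic} if
\begin{equation}\label{E:intrinsic}
\sum_{y\in V}b(x,y)\,d(x,y)^2\leq\mu(x),\qquad x\in V,
\end{equation}
and \emph{strongly intrinsic} if this holds with $\sigma$ in place of $d$. The
second condition implies the first, since $d\leq\sigma$ on edges.

\subsection{Cauchy boundary}
Let $(\widehat V,\widehat d\,)$ be the completion of $(V,d)$. Put
$\partial_CV:=\widehat V\setminus V$ and
\[
D(x):=\inf_{z\in\partial_CV}\widehat d(x,z),\qquad x\in V.
\]
Thus $D\equiv\infty$ if $(V,d)$ is complete, and $D$ is finite otherwise. Any
other vertex is at distance at least $\min_{y\sim x}\sigma(x,y)>0$ from $x$.
Hence every vertex is an isolated point of $\widehat V$, and $D>0$.

\subsection{Inner product}
The Hilbert space $\lw$ has the inner product
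$(u,w):=\sum_{x}\mu(x)u(x)\overline{w(x)}$ and the norm $\|\cdot\|$. The
finitely supported functions form the subspace $\vcomp$. We also write $(u,w)$
when one of the two functions is in $\vcomp$ and the other is arbitrary.

\subsection{Magnetic Schr\"odinger operator}
Given phases $\theta_{x,y}=-\theta_{y,x}\in[-\pi,\pi]$ and a potential
$W\colon V\to\mathbb R$, define, for any $u\colon V\to\mathbb C$,
\[
\nabla_{x,y}u:=u(x)-e^{i\theta_{x,y}}u(y),\qquad
(Hu)(x):=\frac1{\mu(x)}\sum_{y\in V}b(x,y)\nabla_{x,y}u+W(x)u(x).
\]
Exchanging $x$ and $y$ in a finite sum gives Green's formula: for $w\in\vcomp$,
\begin{equation}\label{E:green}
(Hu,w)=\frac12\sum_{x,y\in V}b(x,y)\,\nabla_{x,y}u\,\overline{\nabla_{x,y}w}
+(Wu,w)=(u,Hw).
\end{equation}
So $H_0:=H|_{\vcomp}$ is symmetric in $\lw$, and $H_0^*v=\lambda v$ implies
that $Hv=\lambda v$ pointwise.

\subsection{Statements of the results}
The following are Theorems 1--3 of~\cite{MT}. Our references to that paper are
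to its arXiv version. The first theorem is the main one.

\begin{thm}\label{T:1}
Let $d$ be an intrinsic path metric for which $(V,d)$ is incomplete. If, for
some constant $C$,
\[
W(x)\geq\frac1{2D(x)^2}-C,\qquad x\in V,
\]
then $H$ is essentially self-adjoint on $\vcomp$.
\end{thm}

The magnetic field can supply part of this lower bound. A \emph{good covering
of degree $m$} is a family $(V_l,E_l)_{l\in L}$ of finite connected subgraphs
such that the sets $V_l$ cover $V$ and each edge lies in at least one and at
most $m$ of the sets $E_l$. Let $p_l$ be the lowest eigenvalue, in
$\ell^2_\mu(V_l)$, of the magnetic Laplacian of $(V_l,E_l)$ with unit edge
weights. Equivalently, $p_l$ is the largest constant such that, for all $u$,
\begin{equation}\label{E:pl}
\sum_{\{x,y\}\in E_l}|\nabla_{x,y}u|^2\geq p_l\sum_{x\in V_l}\mu(x)|u(x)|^2 .
\end{equation}
Let $b_l$ be the minimum of $b$ on $E_l$ (zero if $E_l$ is empty). The
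\emph{effective potential} is
\[
W_e(x):=\frac1m\sum_{l\colon x\in V_l}p_l\,b_l .
\]

\begin{thm}\label{T:2}
Let $d$ be an intrinsic path metric for which $(V,d)$ is incomplete, and let
$W_e$ be the effective potential of a good covering. If, for some constant $C$,
\[
W_e(x)+W(x)\geq\frac1{2D(x)^2}-C,\qquad x\in V,
\]
then $H$ is essentially self-adjoint on $\vcomp$.
\end{thm}

In the last theorem, $H_0$ need not be bounded below.

\begin{thm}\label{T:3}
Let $d_\sigma$ be a strongly intrinsic path metric. Suppose that $W\geq-q$,
where $q\colon V\to[1,\infty)$ satisfies, for some constant $K$,
\begin{equation}\label{E:q}
|q(x)^{-1/2}-q(y)^{-1/2}|\leq K\sigma(x,y),\qquad x\sim y.
\end{equation}
Put $\sigma_q(x,y):=\min\{q(x)^{-1/2},q(y)^{-1/2}\}\,\sigma(x,y)$. If
$(V,d_{\sigma_q})$ is complete, then $H$ is essentially self-adjoint on
$\vcomp$.
\end{thm}

Besides K\"onig's infinity lemma, we use only two textbook facts about a
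densely defined symmetric operator $A$ in a Hilbert space.
\begin{itemize}
\item[(a)] If $(Au,u)\geq\|u\|^2$ on the domain of $A$ and $\Ker A^*=\{0\}$,
then $A$ is essentially self-adjoint \cite[Theorem X.26]{RS}.
\item[(b)] If $\Ker(A^*-i)=\Ker(A^*+i)=\{0\}$, then $A$ is essentially
self-adjoint \cite[Corollary to Theorem VIII.3]{RS}.
\end{itemize}

\subsection{Some comments on the existing literature}
The bounded-degree predecessors of Theorems~\ref{T:1}, \ref{T:2} and~\ref{T:3}
are in \cite{CTT2}, \cite{CTT3} and~\cite{M12}, respectively. The known proofs
of the first two theorems adapt the Agmon-type estimates used for Euclidean
domains in~\cite{NN,CT}. One multiplies an $\ell^2$ solution of $Hv=\lambda v$
by a cut-off function and applies a localization identity. We keep this
strategy. Our Lemma~\ref{L:loc} is the usual consequence of that identity; see
\cite[Lemma 3.3]{CTT3}.

What we change is the cut-off. In~\cite{MT} it is $F\circ D$, where $F$ is a
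piecewise affine function with six pieces and three parameters. Its Lipschitz
constant exceeds $1$, and the parameters are removed by successive limits. One
also needs $F\circ D$ to have finite support. This is asserted in the proof of
\cite[Lemma 2.2]{MT}, but it does not follow from the hypotheses; see
Example~\ref{X:comb}. Later versions of the theorem secure finite support by an
extra assumption. The vector-bundle version \cite[Theorem 2.3]{MT2} requires a
\emph{regular} graph, as does the revised arXiv version of
\cite[Theorem 4.2]{CTT2}. Schmidt \cite[Theorem 5.4]{Sch}, who also treats
graphs that are not locally finite and metrics that are not path metrics,
assumes that bounded subsets of $\{D\geq\varepsilon\}$ are finite.

We use instead the distance to the complement of a finite set. This function is
finitely supported and $1$-Lipschitz by definition, and it increases to $D$ as
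the set grows. So there are no parameters, no error terms and no extra
assumption. The convergence to $D$ is proved by the compactness argument
familiar from the discrete Hopf--Rinow theorem \cite[Theorem A.1]{HKMW}. We
have not found these cut-offs used for this problem before.

Our proof of Theorem~\ref{T:3} retains the two steps of the Oleinik--Shubin
method followed in~\cite{M12,MT} (see~\cite{BMS} for manifolds): an energy
bound, then a flux estimate. We apply them only to solutions of $Hv=\pm iv$,
and the two lemmas used for Theorem~\ref{T:1} then replace the analysis of the
maximal domain. A different criterion for operators unbounded below is obtained
by perturbation theory in~\cite{M25}.

\section{Proof of Theorem~\ref{T:1}}\label{S:1}

Fix finite sets $S_1\subseteq S_2\subseteq\cdots$ with union $V$.

\begin{lem}\label{L:cut}
For any path metric $d=d_\sigma$, the functions
\[
f_n(x):=\inf_{y\in V\setminus S_n}d(x,y)
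\]
are finitely supported and $1$-Lipschitz, and $f_n(x)\uparrow D(x)$ for every
$x\in V$.
\end{lem}

\begin{proof}
The distance to a nonempty set is $1$-Lipschitz, $f_n$ vanishes outside $S_n$,
and $f_n\leq f_{n+1}$. Since $S_n$ is finite, $\partial_CV$ lies in the closure
of $V\setminus S_n$, so $f_n\leq D$.

It remains to show that $D(x)\leq r$ whenever $\lim_nf_n(x)<r<\infty$. For each
$n$, some path of length less than $r$ leads from $x$ out of $S_n$. Erasing
loops, we get infinitely many self-avoiding paths from $x$ of length less than
$r$. By local finiteness and K\"onig's lemma, there is an infinite
self-avoiding path $x=x_0\sim x_1\sim\cdots$ with
$\sum_j\sigma(x_j,x_{j+1})\leq r$. The sequence $(x_j)$ is Cauchy. Its limit
$z\in\widehat V$ is not a vertex, because the $x_j$ are distinct and vertices
are isolated. Hence $D(x)\leq\widehat d(x,z)\leq r$.
\end{proof}

\begin{lem}\label{L:loc}
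Let $d$ be intrinsic, and let $v\in\lw$ satisfy $Hv=\lambda v$ with
$\lambda\in\mathbb C$. If $f\in\vcomp$ is real and $\Lambda$-Lipschitz with
respect to $d$, then
\[
(H(fv),fv)\leq(\RE\lambda)\,\|fv\|^2+\frac{\Lambda^2}2\|v\|^2 .
\]
\end{lem}

\begin{proof}
Put $a(x,y):=b(x,y)e^{i\theta_{x,y}}v(y)\overline{v(x)}$, so that
$a(y,x)=\overline{a(x,y)}$. By the definition of $H$,
\[
H(fv)(x)-\lambda f(x)v(x)
=\frac1{\mu(x)}\sum_yb(x,y)\,(f(x)-f(y))\,e^{i\theta_{x,y}}v(y).
\]
Pair with $fv$, take real parts, and symmetrize in $x$ and $y$:
\[
(H(fv),fv)-(\RE\lambda)\,\|fv\|^2=\frac12\sum_{x,y}(f(x)-f(y))^2\RE a(x,y).
\]
Since $|a(x,y)|\leq\frac12b(x,y)(|v(x)|^2+|v(y)|^2)$, the right side is at most
$\frac{\Lambda^2}2\sum_{x,y}b(x,y)d(x,y)^2|v(x)|^2$. Now
apply~\eqref{E:intrinsic}.
\end{proof}

\noindent\textbf{Conclusion of the proof of Theorem~\ref{T:1}.}
Let $\lambda:=-C-1$. By~\eqref{E:green} and the hypothesis on $W$,
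\begin{equation}\label{E:form}
((H-\lambda)u,u)\geq\sum_x\mu(x)\Big(\frac1{2D(x)^2}+1\Big)|u(x)|^2,
\qquad u\in\vcomp.
\end{equation}
By (a), it suffices to show that every $v\in\lw$ with $Hv=\lambda v$ vanishes.
Taking $u=f_nv$ in~\eqref{E:form} and using Lemma~\ref{L:loc} with $\Lambda=1$,
we get
\begin{equation}\label{E:key}
\sum_x\mu(x)\Big(\frac1{2D(x)^2}+1\Big)f_n(x)^2|v(x)|^2\leq\frac12\|v\|^2 .
\end{equation}
Since $f_n\uparrow D$, monotone convergence gives
\[
\frac12\|v\|^2+\sum_x\mu(x)D(x)^2|v(x)|^2\leq\frac12\|v\|^2 .
\]
As $D>0$, we conclude that $v=0$. \hfill$\square$

\section{Proof of Theorem~\ref{T:2}}

The hypothesis on $W$ entered Section~\ref{S:1} only through~\eqref{E:form}. We
verify that inequality as in~\cite{CTT3,MT}. Let $u\in\vcomp$. Each edge lies
in at most $m$ of the sets $E_l$, so~\eqref{E:green} and~\eqref{E:pl} give
\begin{align*}
(Hu,u)-(Wu,u)&=\sum_{\{x,y\}\in E}b(x,y)|\nabla_{x,y}u|^2
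\geq\frac1m\sum_{l\in L}b_l\sum_{\{x,y\}\in E_l}|\nabla_{x,y}u|^2\\
&\geq\frac1m\sum_{l\in L}b_l\,p_l\sum_{x\in V_l}\mu(x)|u(x)|^2=(W_eu,u).
\end{align*}
The hypothesis on $W_e+W$ now yields~\eqref{E:form} with $\lambda=-C-1$.
\hfill$\square$

\section{Proof of Theorem~\ref{T:3}}

By (b), it suffices to show that every $v\in\lw$ with $Hv=\pm iv$ vanishes.
Define the current
\[
J(x,y):=b(x,y)\IM\big(e^{i\theta_{x,y}}v(y)\overline{v(x)}\big)=-J(y,x).
\]
Let $g_n$ be the functions of Lemma~\ref{L:cut} for the metric $d_{\sigma_q}$.
This metric is complete, so $g_n\uparrow\infty$ pointwise.

\begin{lem}\label{L:current}
The sum $M:=\sum_{x,y}\sigma_q(x,y)|J(x,y)|$ is finite.
\end{lem}

\begin{proof}
Put $\phi_n:=\min\{g_n,q^{-1/2}\}\in\vcomp$, $u_n:=\phi_nv$ and
$\Lambda:=\max\{1,K\}$. With respect to $d_\sigma$, the function $g_n$ is
$1$-Lipschitz because $\sigma_q\leq\sigma$, and $q^{-1/2}$ is $K$-Lipschitz by
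summing~\eqref{E:q} along paths. So $\phi_n$ is $\Lambda$-Lipschitz. Also,
$-W\phi_n^2\leq q\phi_n^2\leq1$. By~\eqref{E:green} and Lemma~\ref{L:loc} with
$\RE\lambda=0$,
\[
\sum_{x,y}b(x,y)|\nabla_{x,y}u_n|^2=2(Hu_n,u_n)-2(Wu_n,u_n)
\leq(\Lambda^2+2)\|v\|^2 .
\]
Since $u_n(x)\overline{v(x)}$ is real, we have
$\phi_n(y)J(x,y)=-b(x,y)\IM\big(\overline{v(x)}\,\nabla_{x,y}u_n\big)$. The
metric $d_\sigma$ is strongly intrinsic, so the Cauchy--Schwarz inequality
gives
\begin{align*}
\sum_{x,y}\sigma(x,y)\phi_n(y)|J(x,y)|
&\leq\Big(\sum_{x,y}b(x,y)|\nabla_{x,y}u_n|^2\Big)^{1/2}
\Big(\sum_{x,y}b(x,y)\sigma(x,y)^2|v(x)|^2\Big)^{1/2}\\
&\leq(\Lambda^2+2)^{1/2}\|v\|^2 .
\end{align*}
As $n\to\infty$, the factor $\sigma(x,y)\phi_n(y)$ increases to
$\sigma(x,y)q(y)^{-1/2}\geq\sigma_q(x,y)$. The claim follows by monotone
convergence.
\end{proof}

\noindent\textbf{Conclusion of the proof of Theorem~\ref{T:3}.}
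Multiply $(Hv)(x)=\pm iv(x)$ by $\mu(x)\overline{v(x)}$ and take imaginary
parts. This gives $\pm\mu(x)|v(x)|^2=-\sum_yJ(x,y)$. Now multiply by $g_n(x)$
and sum over $x$. Since $J$ is antisymmetric and
$|g_n(x)-g_n(y)|\leq\sigma_q(x,y)$ for $x\sim y$,
\[
\sum_x\mu(x)g_n(x)|v(x)|^2
=\frac12\Big|\sum_{x,y}(g_n(x)-g_n(y))J(x,y)\Big|\leq\frac M2 .
\]
The bound does not depend on $n$ and $g_n\uparrow\infty$, so $v=0$.
\hfill$\square$

\section{An example}

The proofs above do not depend on this section. Its purpose is to show that
cut-offs of the form $F\circ D$ need not be finitely supported under the
hypotheses of Theorem~\ref{T:1}.

\begin{ex}\label{X:comb}
Consider the comb with vertices $x_n,y_n$ for $n\geq1$, and with edges
$x_n\sim x_{n+1}$ and $x_n\sim y_n$ of lengths
\[
\sigma(x_n,x_{n+1})=2^{-n},\qquad\sigma(x_n,y_n)=1 .
\]
Give these edges any positive weights $b$, and put
$\mu(x):=\sum_yb(x,y)\sigma(x,y)^2$. Then $d_\sigma$ is strongly intrinsic and
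bounded. Each $y_n$ is at distance at least $1$ from all other vertices, so
$\partial_CV$ consists of the single point $\lim_nx_n$. Therefore
\[
D(x_n)=2^{1-n},\qquad D(y_n)=1+2^{1-n}\in(1,2].
\]
For $\varepsilon\leq1$, the bounded set $\{D\geq\varepsilon\}$ contains every
$y_n$, so the finiteness assumption of \cite[Theorem 5.4]{Sch} fails. Moreover,
infinitely many $y_n$ have their neighbor outside this set, so the graph is not
regular in the sense of~\cite{MT2}. Finally, the function $F$ in the proof of
\cite[Lemma 2.2]{MT} equals $1$ on an interval $[1,R]$, where $R\to\infty$. For
$R\geq2$ we get $F(D(y_n))=1$ for all $n$, and $F\circ D$ has infinite support.

The cut-offs of Lemma~\ref{L:cut} avoid this problem. They vanish on all but
finitely many of the $y_n$, and they still converge pointwise to $D$.
\end{ex}

\end{document}
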